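# On the optimal security of the single-permutation Encrypted Davies–Meyer construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Encrypted Davies–Meyer construction turns a secret random permutation $\pi$ of $\{0,1\}^n$ into the function $x\mapsto\pi(\pi(x)\oplus x)$. Its security is measured by the advantage with which $q$ adaptive queries can tell this function from a uniformly random one. When the two calls use independent permutations, the advantage is known to be small up to $2^n/\mathrm{poly}(n)$ queries. With one permutation, the best known proof stops at about $2^{2n/3}$ queries, and optimal security has remained an open problem. We prove that the best advantage is $(1+o(1))q/2^n$ whenever $n^C\le q\le 2^n/n^C$, where $C$ is an absolute constant. One permutation therefore gives $n-O(\log n)$ bits of security. The bound is attained by a non-adaptive test that looks for the output zero.

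## 1 Introduction

Block ciphers are modelled as secret random permutations, whereas many encryption and authentication schemes need a secret random function. A permutation of $\{0,1\}^n$ is a poor substitute for such a function, since the absence of collisions reveals it after about $2^{n/2}$ queries. This has led to a long study of conversion methods that use few calls to the cipher and resist many more queries [1, 13].

One of the main methods is the Encrypted Davies–Meyer (EDM) construction $x\mapsto\pi_2(\pi_1(x)\oplus x)$ of Cogliati and Seurin [7]. For independent $\pi_1$ and $\pi_2$, Mennink and Neves [16] obtained security up to $2^n$ queries, apart from a factor polynomial in $n$. The case $\pi_1=\pi_2$ needs only one key and keeps the whole domain and range. Its security was left open in [7, 16], with optimal security as the expected answer. Cogliati and Seurin [8] later proved it secure up to about $2^{2n/3}$ queries, and to our knowledge this exponent has not been improved.

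We address two questions: (i) whether one permutation achieves the optimal exponent, and (ii) what the best attack is. Stated informally, the answers are as follows.

**Theorem 1.1 (Informal).** *The single-permutation EDM construction is secure against $2^n/\mathrm{poly}(n)$ adaptive queries.*

**Theorem 1.2 (Informal).** *For $\mathrm{poly}(n)\le q\le 2^n/\mathrm{poly}(n)$, the best advantage is asymptotic to $q/2^n$, and adaptivity does not improve it to first order.*

Both follow from the upper bound of Theorem 3.1 and the lower bound of Theorem 3.7. Section 2 sets up the problem. Section 3 states the results and reduces the upper bound to three propositions. Section 4 describes what remains open, and Appendices A and B contain the proofs.

### 1.1 Related work

For two independent permutations, the bound $2^{2n/3}$ of [7] was raised to $2^{3n/4}$ by the chi-squared method [9], and to $2^n/(67n)$ in [16]. The last result rests on Patarin's mirror theory [18], which counts solutions of linear systems in pairwise distinct unknowns. A complete proof of the required mirror theorem, covering $q$ up to order $2^n/n^2$ in this application, is given in [6]. Multi-user bounds appear in [5], and Fourier methods for the related sum of permutations in [2].

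Mirror theory does not apply directly to a single permutation, because the unknowns may coincide with the queries and the answers [16]. The closest work to ours is [8], which controls these coincidences up to about $2^{2n/3}$ queries by a sum-capture estimate in the style of [3]. A similar bound for the dual construction $\pi(\pi(x))\oplus\pi(x)$ is proved in [12]. The single-key message authentication code of [11], further analysed in [10], avoids the composition of $\pi$ with itself by using a decryption call.

Our proof is self-contained, but several of its ideas have precedents. Bounding the likelihood ratio from below is Patarin's H-coefficient technique [17, 4], and we control its increments in mean square as in [9]. Our counting recursion is related to those of mirror theory [18, 6], and to the work of Kahn and Kim [14] on random matchings in regular graphs. Bounding martingale increments by counts with more fixed elements is in the spirit of Kim and Vu [15].

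## 2 Setting, definitions and notations

### 2.1 Cells, lines and the graph of a transcript

Let $N=2^n$ and $\mathbb G=\{0,1\}^n$, and write $+$ for $\oplus$ on $\mathbb G$. A *cell* is a pair $(a,b)\in\mathbb G^2$. It lies in row $a$ and column $b$. The $2N$ rows and columns are called *lines*. We identify a permutation $\pi$ with the set of cells $(a,\pi(a))$, which meets every line exactly once. Put
$$F_\pi(x)=\pi(\pi(x)+x).$$

**Definition 2.1 (Transcript).** A transcript is a list $\tau=((x_1,y_1),\dots,(x_t,y_t))$ of pairs in $\mathbb G^2$ with distinct $x_i$. A permutation $\pi$ is *compatible* with $\tau$ if $F_\pi(x_i)=y_i$ for all $i$. The rows $x_i$ and columns $y_i$ are *active*, and the other lines are *free*.

We partition the lines into *classes*. An active column $y$ and the rows $x_i$ with $y_i=y$ form an active class. Each free line is a class by itself.

**Definition 2.2 (Graph of a transcript).** The directed graph $\Gamma(\tau)$ has the cells as vertices, and the arrows
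$$(x_i,u)\to(x_i+u,\,y_i),\qquad 1\le i\le t,\ u\in\mathbb G.$$
If $e\to e'$, we call $e$ a *child* of $e'$. Components are defined by ignoring directions.

A cell has one outgoing arrow if its row is active, and none otherwise. Hence a component contains either one directed cycle, possibly a loop, or exactly one cell in a free row. In the second case this cell is called the *root*.

**Definition 2.3 (Chain).** A chain of length $h\ge0$ is a directed path $e_0\to\dots\to e_h$ whose cells lie in distinct rows. If $e_h=(a,b)$, its *target* is $a+b$. This is the row to which an arrow from $e_h$ would lead.

### 2.2 Formal statement of the problem

A distinguisher makes $q$ adaptive queries to a function $F:\mathbb G\to\mathbb G$ and outputs a bit. It has no other access to $\pi$, and its computing power is unlimited. The hypotheses are
$$(H_0):\ F\text{ is a uniform function},\qquad (H_1):\ F=F_\pi\text{ for a uniform permutation }\pi.$$
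Let $\mathbb P_0,\mathbb P_1$ be the corresponding laws. We write $\mathrm{Adv}_n(q)$ for the maximum, over all distinguishers, of $|\mathbb P_1(\text{output }1)-\mathbb P_0(\text{output }1)|$.

We may assume that the distinguisher is deterministic and makes exactly $q$ distinct queries. Let $\tau_t$ be its transcript after $t$ queries, and let $\Gamma_t=\Gamma(\tau_t)$. Under $\mathbb P_0$, the query $x_t$ is determined by $\tau_{t-1}$, and the answer $y_t$ is uniform given $\tau_{t-1}$.

### 2.3 Further notations

Expectation under $\mathbb P_0$ is written $\mathbb E$. Constants in $O(\cdot)$ are absolute. We set
$$\varepsilon=q/N,\qquad M=(2n)^4,\qquad S=n^{25},\qquad K=S^{11}.$$
Throughout the proof of the upper bound, $n$ is sufficiently large, transcripts have length at most $q$, and
$$K^8\le q\le N/K^8. \tag{1}$$

## 3 Main results

### 3.1 The upper bound

**Theorem 3.1.** *There is an absolute constant $C$ such that, for $n$ large and $n^C\le q\le 2^n/n^C$,*
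$$\mathrm{Adv}_n(q)\le\bigl(1+O(n^{-2})\bigr)\frac q{2^n}.$$
*Consequently $\mathrm{Adv}_n(q)\le 2n^Cq/2^n$ for all $1\le q\le 2^n$.*

The second assertion follows from the first by monotonicity in $q$ when $q<n^C$, and is trivial when $q>2^n/n^C$. If $\pi$ is replaced by a block cipher with one secret key, the usual hybrid argument adds only the advantage of distinguishing that cipher from a random permutation with $2q$ queries.

### 3.2 Sketch of proof of Theorem 3.1

#### 3.2.1 Difficulties caused by the single permutation

The likelihood ratio of $\tau_q$ is $N^q/N!$ times the number of compatible permutations. Each query imposes the equation $\pi(x_i)+\pi^{-1}(y_i)=x_i$.

Suppose that the unknown $\pi(x_j)$ happens to equal an answer $y_i$. Then $\pi^{-1}(y_i)=x_j$, which determines $\pi(x_i)$. This value may be another answer, and so on. A typical compatible permutation has about $q^2/N$ such coincidences, so they cannot be discarded. Moreover, an adaptive distinguisher can choose its queries so as to create long sequences of potential coincidences.

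#### 3.2.2 Problem reduction

The graph of the transcript records all these implications at once.

**Lemma 3.2.** *A permutation is compatible with $\tau$ if and only if it is a union of components of $\Gamma(\tau)$.*

See Appendix A.1 for the proof. Every line has $N$ cells, and every cell lies in exactly one component. We are therefore counting the perfect matchings of a hypergraph on the lines that is essentially $N$-regular, whatever queries were chosen. For a lower bound, it is enough to use the following components.

**Definition 3.3 (Tile).** A tile is a component with no cycle, at most $S$ cells, and no two cells in the same line. It is *small* if it has at most $M$ cells. A cell is *bad* if its component is not a small tile. A *tiling* is a permutation that is a union of tiles.

Let $Z_t$ be the number of tilings for $\tau_t$, and put $L_t=N^tZ_t/N!$. Then $L_0=1$. By Lemma 3.2, $L_q$ is at most the likelihood ratio. The advantage of the distinguisher is at most the total variation distance between the two laws of $\tau_q$, and hence at most
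$$\mathbb E(1-L_q)_+. \tag{2}$$

#### 3.2.3 Regular transcripts and the increments of $L_t$

Call $\tau_t$ *regular* if it has the following properties.

- **(R1)** Every class contains at most $n$ rows.
- **(R2)** For any two lines in different classes, at most $K$ tiles meet both.
- **(R3)** There are at most $n^{23}q$ bad cells, and each free row contains at most $K$ of them.
- **(R4)** For every row and every $z$, at most $K$ cells of the row begin a chain of length at most $S$ with target $z$.
- **(R5)** If $t\ge1$, there are at most $K$ values of $u$ for which the components of $(x_t,u)$ and $(x_t+u,y_t)$ in $\Gamma_{t-1}$ are small tiles that meet a common line.

Let $I_t$ be the indicator that $\tau_0,\dots,\tau_t$ are all regular.

**Proposition 3.4.** $\mathbb P_0(I_q=0)\le N^{-3}$.

See Appendix B.1 for the proof.

Now fix a regular transcript. Let $\theta_\ell$ be the proportion of bad cells in the line $\ell$, and put $\Theta(A)=\sum_{\ell\in A}\theta_\ell$ for a set of lines $A$. By (R3),
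$$\sum_\ell\theta_\ell\le K\varepsilon\le1. \tag{3}$$
The set $A$ is *balanced* if it is a union of classes and has as many rows as columns. For such a set, let $r(A)$ be its number of free rows. Let $Z(A)$ be the number of sets of tiles that meet no line of $A$ and meet every other line exactly once. Put
$$f(A)=N^{r(A)}\,\frac{Z(A)}{Z(\varnothing)}.$$
In this notation we identify a tile with the set of lines that it meets. Thus a tile $c$ belongs to a uniform tiling with probability $f(c)/N$. The next proposition shows that a few tiles on disjoint lines behave almost independently, each with probability close to $1/N$.

**Proposition 3.5.** *For a regular transcript, $Z(\varnothing)>0$, and every balanced $A$ with $|A|\le 2S$ satisfies*
$$|f(A)-1|\le K\Theta(A)+3K^3/N.$$

See Appendix B.2 for the proof.

When $I_{t-1}=1$, define $\rho_t=L_t/L_{t-1}$ and $\beta_t=1-\mathbb E[\rho_t\mid\tau_{t-1}]$. Otherwise put $\rho_t=1$ and $\beta_t=0$.

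**Proposition 3.6.** *The following statements hold.*

*(a) On the event $I_q=1$, every $\rho_t$ is at least $1/2$. Moreover $W:=\mathbb E\sum_t(\rho_t-1)^2=O(\varepsilon^2/K^2)$.*

*(b) Every $\beta_t$ is non-negative, and $\mathbb E\sum_t\beta_t\le(1+O(n^{-2}))\,\varepsilon$.*

See Appendix B.3 for the proof.

Theorem 3.1 follows from these propositions. The sum $\mathcal M=\sum_t(\rho_t-1+\beta_t)$ is a sum of martingale differences, so $\mathbb E\mathcal M^2\le W$. Since $\log\rho\ge(\rho-1)-(\rho-1)^2$ for $\rho\ge1/2$, on the event $I_q=1$ we have
$$1-L_q\le-\log L_q\le\sum_t\beta_t+|\mathcal M|+\sum_t(\rho_t-1)^2.$$
Hence (2) is at most
$$N^{-3}+(1+O(n^{-2}))\,\varepsilon+\sqrt W+W=(1+O(n^{-2}))\,\varepsilon.$$
This proves the theorem, with $C$ defined by $n^C=K^8$.

### 3.3 A matching attack

**Theorem 3.7.** *Let $n\ge2$ and $1\le q\le N$. Query any $q$ distinct points, and output $1$ if some answer is zero. This test has advantage at least $\varepsilon-\frac32\varepsilon^2$. In particular, in the range of Theorem 3.1,*
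$$\mathrm{Adv}_n(q)=\bigl(1+O(n^{-2})\bigr)\frac q{2^n}.$$

See Appendix B.4 for the proof. The attack is elementary. It detects the loop $(x,0)\to(x,0)$ created by an answer zero, and these loops also account for the main term in Proposition 3.6(b).

## 4 Discussions and perspectives

Our results determine the security exponent of the construction, and the leading constant of the advantage in the range $n^C\le q\le2^n/n^C$. They do not show that the advantage vanishes for every $q=o(2^n)$. As in the two-permutation results of [16, 6], a factor polynomial in $n$ is lost in the number of queries. Our factor is much larger: the proof gives $C=2200$, which we have not tried to reduce. The theorem is therefore asymptotic and gives no numerical guarantee for $n=128$. The main obstacle to removing this factor is that Lemma A.2 and the recursion of Appendix B.2 need $\varepsilon$ to be small compared with the inverse size of a tile.

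Two related problems are not covered. For the dual construction $\pi(\pi(x))+\pi(x)$, implications between cells go in one direction only, so Lemma 3.2 fails. For the single-key version of the authentication code of [7], the offset added between the two calls depends on a message chosen by the adversary. The graphs $\Gamma_t$ are then no longer subgraphs of one graph fixed in advance, which Lemma B.1 requires.

## A Proof elements common to the three propositions

### A.1 Components and tiles

*Proof of Lemma 3.2.* Suppose $F_\pi(x)=y$. Since $\pi$ is injective, $\pi(x)=u$ holds if and only if $\pi(x+u)=y$. So if $\pi$ is compatible, every arrow has both of its ends in $\pi$ or neither. Conversely, if $\pi$ is a union of components, the arrow leaving $(x_i,\pi(x_i))$ shows that $F_\pi(x_i)=y_i$. ∎

A component that meets one line of a class meets all its lines. The lines of a tile therefore form a balanced set with exactly one free row.

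For each class $V$ we single out some *basic* tiles.

- If $V$ is a free line, they are the cells of $V$ whose other line is free. Such cells are isolated, and we call them *trivial* tiles.
- If $V$ consists of a column $y$ and rows $x^1,\dots,x^m$, they are the sets
$$\{(w,y),\ (x^1,w+x^1),\dots,(x^m,w+x^m)\}$$
for which the row $w$ and all the columns $w+x^i$ are free.

Counting the excluded cells gives the following lemma.

**Lemma A.1.** *Under (R1), a class $V$ has at least $N-|V|q\ge N(1-2n\varepsilon)$ basic tiles. All their lines outside $V$ are free.*

### A.2 A first bound on the number of tilings

**Lemma A.2.** *Under (R1), $Z(\varnothing)>0$. Every balanced $A$ with $|A|\le4nS$ satisfies*
$$f(A)\le(1-3\varepsilon|A|)^{-1}\le2.$$

*Proof.* Let $t$ be the length of the transcript and let $r=r(A)$. Once the non-trivial tiles have been chosen, the remaining lines are free and can be matched arbitrarily. Hence
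$$Z(A)=\sum_{\mathcal T}(N-t-r-|\mathcal T|)!\,,$$
where $\mathcal T$ ranges over families of line-disjoint non-trivial tiles that avoid $A$ and cover all active classes outside $A$.

Any family of line-disjoint non-trivial tiles has at most $q$ members and at most $2q$ cells. If it does not cover an active class $V$, it can therefore be extended by a basic tile of $V$ in at least $N(1-3\varepsilon|V|)$ ways. Starting from the empty family, this shows that $Z(\varnothing)>0$.

Now extend each $\mathcal T$ in this way to cover the $j$ active classes of $A$. The resulting family appears in the sum for $Z(\varnothing)$. It determines $\mathcal T$, which is recovered by deleting the tiles that meet those classes. With $P=N-t-|\mathcal T|$, its weight is
$$(P-j)!\ \ge\ N^{-j}(N-3q)^r\,(P-r)!\,.$$
Thus
$$Z(\varnothing)\ge N^rZ(A)\,(1-3\varepsilon)^r\prod_{V\subset A\text{ active}}(1-3\varepsilon|V|)\ge N^rZ(A)\,(1-3\varepsilon|A|).\qquad∎$$

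## B Proofs of the main results

### B.1 Proof of Proposition 3.4

#### B.1.1 Neighbourhoods in the graph of a random function

Let $F$ be the uniform function that answers the queries. Let $\Gamma_F$ be the graph of its complete transcript, which contains every $\Gamma_t$. Let $V_y$ consist of the column $y$ and the rows in the fibre $F^{-1}(y)$.

For a cell $e$ of a line $\ell\in V_y$, its *centre* is $e$ itself if $\ell$ is the column $y$. If $\ell$ is a row, the centre is the cell to which $e$ points in $\Gamma_F$. This defines a bijection from $\ell$ onto the column $y$.

A *route* from $e$ is a walk in $\Gamma_F$, possibly of length zero, that makes forward steps and then backward steps, without immediately retracing an arrow. If $e$ lies in column $0$, only backward steps are allowed. The arrow leaving $(w,0)$ stays in row $w$, so it is used by no tile and no chain. Since out-degrees are at most one, any two cells of a tile are joined by a route inside that tile.

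A cell $e$ in column $y$ is *$R$-clean* if at most $R^4$ routes of length at most $R$ start from $e$, and the endpoints of two distinct such routes never share a line. It is *$(R,\ell)$-clean* if, in addition, either $\ell\in V_y$ or none of these endpoints lies in $\ell$.

**Lemma B.1.** *Let $n\le R\le S$. With probability at least $1-N^{-5}$, every fibre of $F$ has at most $n$ elements and, for every line $\ell$, each column contains at most $R^{10}$ cells that are not $(R,\ell)$-clean.*

The proof is in Section B.1.3. Let $\mathcal E$ be the event that the conclusion holds for both $R=2n$ and $R=S$. We work on $\mathcal E$, where (R1) is immediate.

*Property (R2).* Let $\ell\in V_y$ and $\ell'$ lie in different classes of $\tau_t$. If both belong to $V_y$, one of them is a free row of $\tau_t$, and we take it to be $\ell$. Consider a tile that meets both lines. Let $e$ be its cell in $\ell$, with centre $e^*$. Every cell of the tile is reached from $e^*$ by a route of length at most $S$.

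If $\ell'\notin V_y$, then $e^*$ is not $(S,\ell')$-clean. If $\ell'\in V_y$, then $e$ is the root, so the tile's cell in $\ell'$ is reached by a backward route whose first step goes to $e$. But $\ell'$ also contains $e^*$ or a child of $e^*$ other than $e$, so again $e^*$ is not clean. There are therefore at most $S^{10}$ such tiles.

*Property (R4).* We prove that, for $R\in\{2n,S\}$ and all $x,z$,
$$\text{at most }R^{10}+1\text{ cells of row }x\text{ begin a chain of length at most }R\text{ with target }z. \tag{4}$$
Let $e_0\to\dots\to e_h$ be such a chain. Its next cell $e_{h+1}$ in $\Gamma_F$ lies in row $z$. If $h=0$, or if $F(x)=0$ (which forces $h\le1$), then $e_0=(x,x+z)$.

Otherwise $e_{h+1}$ is the endpoint of a forward route of length $h\ge1$ from the centre $e_1$. Row $z$ either lies outside $V_{F(x)}$ or also contains a child of $e_1$. In both cases $e_1$ is not $(R,\text{row }z)$-clean, and (4) follows.

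*Property (R5).* Let $e=(x_t,u)$ and $e^*=(x_t+u,y_t)$, and suppose their components in $\Gamma_{t-1}$ are small tiles. The cells of the first tile are reached from $e^*$ by backward routes that begin with the arrow $e\to e^*$. The cells of the second are reached by routes that do not use this arrow. If the two tiles meet a common line, $e^*$ is not $S$-clean. This happens for at most $S^{10}$ values of $u$.

#### B.1.2 Long chains and property (R3)

A chain of length $h$ is *light* if, in the first graph $\Gamma_s$ that contains it, at most $M$ cells can reach its last cell in at most $h$ steps. Chains of length zero are light. Subchains of a light chain are light, because the graphs increase with time.

**Lemma B.2.** *Outside an event of probability at most $N^{-5}$, the following holds on $\mathcal E$. Every $z$ is the target of at most $n^{17}$ light chains of length $n$ in $\Gamma_q$.*

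*Proof.* Let $N\alpha_h$ be the maximum over $z$ of the number of light chains of length $h$ with target $z$ in $\Gamma_q$. Then $\alpha_0=1$ and $\alpha_1\le\varepsilon$. Fix $z$ and $2\le h\le n$. Let $\xi_t$ count the light chains of length $h$ with target $z$ that appear at time $t$.

Each of these chains has a cell in row $x_t$ at a position $i<h$. This cell and $i$ determine the last cell of the chain. By lightness, at most $M$ of the chains have a given last cell. So (4) gives, on $\mathcal E$,
$$\xi_t\le D:=nM\bigl((2n)^{10}+1\bigr).$$

Deleting the new arrow splits such a chain into two light chains of $\Gamma_{t-1}$. The left one has length $i$, ends in row $x_t$, and has some target $w$. The right one has length $h-1-i$, starts in row $w$, and has target $z$. A given pair of this form is joined by just one value of $y_t$. Thus $\mathbb E[\xi_t\mid\tau_{t-1}]$ is at most $1/N$ times the number of pairs.

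Different times give different left chains, so we can count all the pairs in $\Gamma_q$.

- For $i=0$, there are at most $q$ left chains with any given target. This gives at most $qN\alpha_{h-1}$ pairs.
- For $1\le i\le h-2$, there are at most $N^2\alpha_i\alpha_{h-1-i}$ pairs.
- For $i=h-1$, the left chain determines the right one. Deleting its last cell leaves a light chain of length $h-2$ whose target is an active row. This gives at most $qN\alpha_{h-2}$ pairs.

Put $\xi_t'=\min(\xi_t,D)$. Since $e^s\le1+2s$ on $[0,1]$, the process
$$\exp\Bigl(\frac1D\sum_{s\le t}\bigl(\xi'_s-2\,\mathbb E[\xi'_s\mid\tau_{s-1}]\bigr)\Bigr)$$
is a supermartingale. Hence $\sum_t\xi'_t\le2\sum_t\mathbb E[\xi_t\mid\tau_{t-1}]+5nD$, except with probability $e^{-5n}$.

Take a union bound over $z$ and $h$, and put $\kappa=5nD/N$. Outside an event of probability at most $N^{-5}$, on $\mathcal E$ we get
$$\alpha_h\le2\varepsilon\alpha_{h-1}+2\varepsilon\alpha_{h-2}+2\sum_{i=1}^{h-2}\alpha_i\alpha_{h-1-i}+\kappa\qquad(2\le h\le n).$$
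We show by induction that $\alpha_h\le b_h:=n^{-2}2^{-h}+2\kappa$ for $1\le h\le n$. This holds for $h=1$. For $h\ge2$, the first two terms are $O(b_h/n)$ because $\varepsilon\le n^{-3}$. The sum is at most
$$2n^{-3}2^{-h}+4\kappa n^{-2}+4n\kappa^2=O(b_h/n).$$
Finally $\kappa\le b_h/2$, which completes the induction. Therefore $N\alpha_n\le1+10nD\le n^{17}$. ∎

Assume $\mathcal E$ and the conclusion of Lemma B.2, and fix $t\le q$. Let $T(e)$ be the set of cells that can reach $e$ in $\Gamma_t$, including $e$. Call $e$ *sound* if it is not on a cycle and $T(e)$ has at most $M$ cells, no two in the same line. A component with a root is a small tile exactly when its root is sound.

Suppose that $e$ is unsound, and that it is $2n$-clean or is a child in $\Gamma_F$ of a $2n$-clean cell. Then $\Gamma_t$ contains a directed walk of length $2n-1$ ending at $e$, since otherwise cleanness would make $e$ sound. By cleanness, the last $n+2$ steps of this walk form a light chain
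$$e_0\to\dots\to e_{n+2}=e.$$
Its subchain $e_1\to\dots\to e_{n+1}$ has the row of $e$ as target. Its subchain $e_0\to\dots\to e_n$ has an active row as target. Both have length $n$, and each determines $e$.

The first subchain shows that any row contains at most $(2n)^{10}+n^{17}\le K$ unsound cells. The cells of a free row are roots, so this proves the second part of (R3).

An unsound cell has a child in $\Gamma_t$, so it lies in one of at most $q$ active columns. The second subchain then shows that there are at most $q((2n)^{10}+n^{17})$ unsound cells in all.

Following the arrows from a bad cell eventually leads to an unsound cell. Let $e^*$ be the first one reached. The bad cell is either $e^*$ or an element of $T(e')$ for a sound child $e'$ of $e^*$. Each $e^*$ therefore accounts for at most $1+nM$ bad cells, and the total is at most $n^{23}q$.

This proves (R3). The exceptional events have total probability at most $3N^{-5}$, which proves Proposition 3.4. ∎

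#### B.1.3 Auxiliary result used to prove Proposition 3.4

*Proof of Lemma B.1.* Let $\mathcal E_0$ be the event that all fibres have at most $n$ elements. Its complement has probability at most $N/n!$. Fix $y$ and $\ell$, and let $d$ be the number of cells in column $y$ that are not $(R,\ell)$-clean.

We bound the $n$th moment of $d$ by exploring from $n$ random cells. The experiment is abandoned if it ever reveals a fibre with more than $n$ elements. First reveal $F^{-1}(y)$, and mark $\ell$, the column $0$ and the lines of $V_y$. Then perform $n$ rounds, each as follows.

1. Choose a fresh uniform $w$. Create the cell $(w,y)$ and its children $(x,w+x)$, for $x\in F^{-1}(y)$. Mark the row $w$, the columns $w+x$ and, if $y\neq0$, the row $w+y$.
2. If $y\ne0$, make $R$ forward steps from $(w,y)$. At the cell $(a,b)$, reveal $y'=F(a)$ and create $(a+b,y')$. Mark the column $y'$ and the row $a+b+y'$.
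3. Process each created cell $(a,b)$, other than $(w,y)$, whose route has length less than $R$. Reveal $F^{-1}(b)$ and create its children $(x,a+x)$, omitting the preceding cell on the forward path if there is one. Mark their rows and columns.

A round *fails* if a step marks a line that was already marked, or brings the number of cells created in the round above $R^4$. In that case the round stops after this step. A round that is completed without failing certifies that $(w,y)$ is $(R,\ell)$-clean.

At most $m=4nR^4$ lines are ever marked. Whenever a value $F(a)$ has been revealed, the row $a$ and the column $F(a)$ are marked. So is every column whose fibre has been revealed. Until the round fails, step 2 therefore asks for unrevealed values. Step 3 asks for fibres in which nothing is known apart from the omitted child.

Given everything revealed so far, the remaining values of $F$ are independent and uniform on the columns whose fibres are unrevealed. There are at least $N-m$ such columns. Step 1 thus marks an already marked line with probability at most $(n+2)m/N$. Each of the at most $2R^4$ later steps does so with probability at most $2m/N$.

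It remains to bound the number of cells created. Apart from $(w,y)$, it is stochastically dominated by the total size of $2R$ independent Galton–Watson trees, cut at depth $R$, with binomial offspring of mean $\mu\le1+1/(8R)$. Put $\lambda=1/(16R^2)$, and let $a_i$ be the logarithm of the moment generating function at $\lambda$ of the size of one tree cut at depth $i$. Then
$$a_0=\lambda,\qquad a_{i+1}\le\lambda+\mu(e^{a_i}-1).$$
While $a_i\le1/(4R)$, this gives $a_{i+1}\le\lambda+(1+\frac1{2R})a_i$. By induction, $a_i\le2(i+1)\lambda\le1/(4R)$ for $i\le R$. Markov's inequality now bounds the probability of creating more than $R^4$ cells by $2e^{-R^2/16}\le1/N$.

Each round therefore fails with conditional probability $O(nR^8/N)$. On $\mathcal E_0$ the experiment is never abandoned, and a starting cell that is not $(R,\ell)$-clean forces its round to fail. Hence
$$\mathbb E\bigl[(d/N)^n\mathbf 1_{\mathcal E_0}\bigr]\le\bigl(O(nR^8/N)\bigr)^n.$$
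It follows that $\mathbb P_0(d>R^{10},\,\mathcal E_0)\le(O(1/n))^n$. A union bound over the $2N^2$ pairs $(y,\ell)$ finishes the proof. ∎

### B.2 Proof of Proposition 3.5

#### B.2.1 Expansion along a class

Lemma A.2 gives $Z(\varnothing)>0$. Put $g=f-1$. For $k\le k_0:=4nS$, let $\omega(k)$ be the least non-negative number such that
$$|g(A)|\le K\Theta(A)+\omega(k)\qquad\text{for all balanced }A\text{ with }|A|\le k.$$
By Lemma A.2, $\omega(k)\le1$. Fix $k$ with $2S\le k\le k_0-3S$. For any set of lines $A$, write
$$\omega'=\omega(k+3S),\qquad \eta(A)=\Theta(A)+n\varepsilon\omega'+K^2/N.$$

Let $A$ be balanced with $|A|\le k+2$, and let $V$ be a class disjoint from $A$. Each configuration counted by $Z(A)$ has exactly one tile meeting $V$, and each tile has one free row. Therefore
$$f(A)=\frac1N\sum_c f(A\cup c),$$
where $c$ ranges over the tiles that meet $V$ and avoid $A$. By (R2), the number of terms lies between $N-N\Theta(V)-K|A|$ and $N$. So the same identity holds for $g$, up to an error of at most $\Theta(V)+K^2/N$.

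By (R2) and (3),
$$\sum_{c\text{ meeting }V}\Theta(c\setminus V)\le K. \tag{5}$$
At most $2n\varepsilon N$ tiles meeting $V$ are not basic. Their contribution to $\frac1N\sum_c g(A\cup c)$ has absolute value at most
$$2n\varepsilon\bigl(K\Theta(A\cup V)+\omega'\bigr)+K^2/N.$$
Since $2n\varepsilon K\le1$, we obtain
$$g(A)=\frac1N\sum_{\substack{c\text{ basic for }V\\ c\cap A=\varnothing}}g(A\cup c)+O\bigl(\eta(A\cup V)\bigr). \tag{6}$$

#### B.2.2 Comparison of balanced sets

The *type* of a balanced set is the pair $(\mathcal V,r)$ formed by its set of active classes and its number of free rows. If $V$ has $m_V\ge1$ rows, a set of this type has $r+\sum_{V\in\mathcal V}(m_V-1)$ free columns. Its size is $2(r+\sum_{V\in\mathcal V} m_V)$. In the next two steps, $A$ and $B$ are balanced and have size at most $k+2$.

*Sets of the same type.* Suppose first that $B$ is obtained from $A$ by replacing a free line $\ell$ with a parallel free line $\ell'$. Apply (6) to $A$ along $\ell'$, and to $B$ along $\ell$. Both sums consist of the terms $g(A\cup B\cup\{\ell''\})$, where $\ell''$ ranges over the free lines of the other direction outside $A$. Hence $|g(A)-g(B)|=O(\eta(A\cup B))$.

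Any two sets of the same type are joined by at most $k+2$ such replacements within their union. For them we get
$$|g(A)-g(B)|=O\bigl(k\,\eta(A\cup B)\bigr). \tag{7}$$

*Sets of adjacent types.* Suppose that $A$ has type $(\mathcal V,r)$, and that $B$ has type $(\mathcal V\cup\{V\},r+1)$ with $V\notin\mathcal V$, or type $(\mathcal V,r+1)$. In the second case, let $V$ be a free row of $B\setminus A$.

Apply (6) to $A$ along $V$. Each set $A\cup c$ in the sum has the type of $B$. By (7) and (5), replacing every term by $g(B)$ costs $O(k\,\eta(A\cup B))$. The number of terms is $N(1-\delta)$ with $0\le\delta\le2n\varepsilon+K|A|/N$. Using $|g(B)|\le\min(1,K\Theta(B)+\omega')$, we have $\delta|g(B)|=O(\eta(B))$. So (7) also holds for adjacent types.

#### B.2.3 The recursion

Let $A$ be balanced with $|A|\le k$. We move from its type to $(\varnothing,0)$ by the following rule. If $r\ge1$, decrease $r$ by one and delete an active class if one remains. If $r=0$ and $\mathcal V\neq\varnothing$, increase $r$ to one. This takes at most $k$ steps between adjacent types, and the size never exceeds $k+2$.

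By (3), at most $N/4$ lines have $\theta_\ell>4/N$. We can therefore represent each intermediate type by a set whose free lines all have $\theta_\ell\le4/N$. These sets satisfy $\eta=O(\eta(A))$. Since $g(\varnothing)=0$, summing (7) along the path gives
$$|g(A)|=O(k^2)\bigl(\Theta(A)+n\varepsilon\omega'+K^2/N\bigr).$$
We have $k_0^2=o(K)$ and $k_0^2n\varepsilon=o(1)$. For large $n$ it follows that
$$\omega(k)\le\tfrac12\,\omega(k+3S)+K^3/N.$$
Iterating $n$ times from $k=2S$ yields $\omega(2S)\le2^{-n}+2K^3/N\le3K^3/N$. ∎

### B.3 Proof of Proposition 3.6

#### B.3.1 Expression and second moment of the increments

Suppose $I_{t-1}=1$. The quantities $f$, $\theta$ and $\Theta$ refer to $\tau_{t-1}$. Let $c_u$ and $c_u'$ be the components in $\Gamma_{t-1}$ of $(x_t,u)$ and $(x_t+u,y_t)$.

A permutation compatible with $\tau_t$ contains exactly one of the new arrows, the one with $u=\pi(x_t)$. So the tilings for $\tau_t$ are exactly the tilings $\pi$ for $\tau_{t-1}$ that satisfy
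$$F_\pi(x_t)=y_t,\qquad c_u\ne c'_u,\qquad |c_u|+|c'_u|\le S. \tag{8}$$
Here sizes are numbers of cells. Let $U$ be the set of $u$ for which $c_u$ and $c_u'$ are line-disjoint tiles of total size at most $S$. The union of two such tiles has two free rows, so
$$\rho_t=\frac1N\sum_{u\in U}f(c_u\cup c'_u).$$
By Lemma A.2, $0\le\rho_t\le2$.

Assume also that $I_t=1$, and let $V$ be the class of the column $y_t$ in $\tau_{t-1}$. The row $x_t$ is free in $\tau_{t-1}$. Properties (R3) and (R5) give $N-|U|\le2K+N\Theta(V)$. Property (R3) and (5) give
$$\sum_{u\in U}\Theta(c_u\cup c'_u)\le3K+N\Theta(V).$$
By Proposition 3.5,
$$|\rho_t-1|\le2K\Theta(V)+4K^3/N. \tag{9}$$
By (1) and (3), this is at most $1/2$.

The column $y_t$ is uniform, and distinct columns have disjoint classes. So (3) gives $\mathbb E[\Theta(V)^2\mid\tau_{t-1}]\le K^2\varepsilon^2/N$. At most one time $t$ has $I_{t-1}=1$ and $I_t=0$, and at that time $(\rho_t-1)^2\le1$. Squaring (9) and summing, we obtain
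$$W\le8K^4\varepsilon^3+32K^6\varepsilon^2/q+N^{-3}=O(\varepsilon^2/K^2).$$
This proves (a).

#### B.3.2 The expected loss

Suppose again that $I_{t-1}=1$, and sum (8) over the possible values of $y_t$. This shows that $\beta_t$ is the proportion of tilings $\pi$ for $\tau_{t-1}$ that violate one of the last two conditions of (8) when $y_t=F_\pi(x_t)$. In particular $\beta_t\ge0$.

Let $\gamma_t$ be the number of $u$ for which $c_u$ is a tile meeting the row $x_t+u$. This is necessary for $c_u=c_u'$. Let $\chi_t$ be the number of $u$ for which $c_u$ and $c_u'$ are line-disjoint tiles of total size greater than $S$. By Lemma A.2,
$$\beta_t\le\frac{1+O(S\varepsilon)}N\,\gamma_t+\frac2N\,\mathbb E[\chi_t\mid\tau_{t-1}]. \tag{10}$$

*The term $\chi_t$.* A tile occurs at most once as $c_u$ and at most once as $c_u'$. So at time $t$, at least $S\chi_t/2$ cells enter components of size greater than $S$, where they then remain. These cells are bad. By (R3), $\sum_tI_t\chi_t\le2n^{23}q/S=2q/n^2$. Since $\chi_t\le N$, Proposition 3.4 gives
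$$\mathbb E\sum_tI_{t-1}\chi_t\le2q/n^2+N^{-2}. \tag{11}$$

*The term $\gamma_t$.* Call a chain *returning* if it has positive length, its target is its own first row, and it lies in a tile at the time it appears. The value $u=0$ contributes at most one to $\gamma_t$. Any other value counted by $\gamma_t$ gives a returning chain from the row $x_t+u$ to the root $(x_t,u)$, and this chain appeared before time $t$. Different pairs $(t,u)$ give different chains.

Suppose $I_{s-1}=1$. A returning chain that appears at time $s$ splits at its new arrow into two chains of $\Gamma_{s-1}$. The left one lies in a tile and ends at a cell $(x_s,u)$. The right one starts at $(x_s+u,y_s)$.

They cannot both have length zero. In that case the target $x_s+u+y_s$ would equal $x_s$, so $u=y_s$ and the two cells would share a column. Hence the column $u$ or the row $x_s+u$ is active in $\tau_{s-1}$. This leaves at most $2q$ values of $u$, and at most $2qS$ left chains.

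The left chain fixes the target of the right one. So (R4) leaves at most $K$ values of $y_s$, each giving at most $S$ right chains. The conditional expected number of returning chains that appear at time $s$ is thus at most $2S^2K\varepsilon$. Consequently
$$\mathbb E\sum_tI_{t-1}\gamma_t\le q\,(1+2S^2K\varepsilon). \tag{12}$$

Substituting (11) and (12) into (10), and using (1), proves (b). ∎

### B.4 Proof of Theorem 3.7

Let $a=\pi^{-1}(0)$, so that $F_\pi(x)=0$ if and only if $\pi(x)=x+a$. This always holds when $a=x$. Given any other value of $a$, it has probability $1/(N-1)$. Therefore $\mathbb P_1(F(x)=0)=2/N$.

For $x\ne x'$, separating the cases $a\in\{x,x'\}$ and $a\notin\{x,x'\}$ gives
$$\mathbb P_1\bigl(F(x)=F(x')=0\bigr)=\frac2N\cdot\frac1{N-1}+\frac{N-2}N\cdot\frac1{(N-1)(N-2)}=\frac3{N(N-1)}.$$
By Bonferroni's inequality, the test outputs $1$ with probability at least $2\varepsilon-\frac32\varepsilon^2$ under $H_1$. Under $H_0$ it does so with probability at most $\varepsilon$. ∎

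## References

[1] M. Bellare, T. Krovetz and P. Rogaway. Luby–Rackoff backwards: increasing security by making block ciphers non-invertible. *EUROCRYPT*, 1998.

[2] R. Bhaumik, C. Guo, X. Guo and A. Jha. Indistinguishability of sum of permutations: a Fourier analytic route to classical and quantum security. arXiv:2609.35421, 2026.

[3] S. Chen, R. Lampe, J. Lee, Y. Seurin and J. Steinberger. Minimizing the two-round Even–Mansour cipher. *CRYPTO*, 2014.

[4] S. Chen and J. Steinberger. Tight security bounds for key-alternating ciphers. *EUROCRYPT*, 2014.

[5] Y. L. Chen, W. Choi and C. Lee. Improved multi-user security using the squared-ratio method. *CRYPTO*, 2023.

[6] B. Cogliati, A. Dutta, M. Nandi, J. Patarin and A. Saha. Proof of mirror theory for a wide range of $\xi_{\max}$. *EUROCRYPT*, 2023.

[7] B. Cogliati and Y. Seurin. EWCDM: an efficient, beyond-birthday secure, nonce-misuse resistant MAC. *CRYPTO*, 2016.

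[8] B. Cogliati and Y. Seurin. Analysis of the single-permutation encrypted Davies–Meyer construction. *Designs, Codes and Cryptography* 86, 2018.

[9] W. Dai, V. T. Hoang and S. Tessaro. Information-theoretic indistinguishability via the chi-squared method. *CRYPTO*, 2017.

[10] N. Datta, A. Dutta and K. Dutta. Improved security bound of (E/D)WCDM. *IACR Transactions on Symmetric Cryptology*, 2021.

[11] N. Datta, A. Dutta, M. Nandi and K. Yasuda. Encrypt or decrypt? To make a single-key beyond birthday secure nonce-based MAC. *CRYPTO*, 2018.

[12] C. Guo, Y. Shen, L. Wang and D. Gu. Beyond-birthday secure domain-preserving PRFs from a single permutation. *Designs, Codes and Cryptography* 87, 2019.

[13] C. Hall, D. Wagner, J. Kelsey and B. Schneier. Building PRFs from PRPs. *CRYPTO*, 1998.

[14] J. Kahn and J. H. Kim. Random matchings in regular graphs. *Combinatorica* 18, 1998.

[15] J. H. Kim and V. H. Vu. Concentration of multivariate polynomials and its applications. *Combinatorica* 20, 2000.

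[16] B. Mennink and S. Neves. Encrypted Davies–Meyer and its dual: towards optimal security using mirror theory. *CRYPTO*, 2017.

[17] J. Patarin. The "coefficients H" technique. *Selected Areas in Cryptography*, 2008.

[18] J. Patarin. Introduction to mirror theory: analysis of systems of linear equalities and linear non equalities for cryptography. IACR ePrint 2010/287.
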